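\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\lm}{\mu^{\mathrm{loop}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\btb}{\mathrm{B2B}}
\newcommand{\ab}{\bar\alpha}

\numberwithin{equation}{section}

\title{An explicit upper bound on the critical intensity\\ of the three-dimensional Brownian loop soup}
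\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the location of the percolation transition of the Brownian loop soup in $\R^3$. Jego and Lupu proved that the critical intensity is finite, without giving a numerical bound. We show that it is smaller than $29$. More precisely, if $\alpha>325\pi/(80-64\log 2)=28.64\ldots$, then in every domain all the loops almost surely belong to one cluster.

The proof involves no comparison with lattice percolation. We run an independent Brownian motion until it hits a cluster, and bound from below the mass of the loops that would join the path to the cluster. This estimate has an explicit constant and holds for an arbitrary compact set in place of the cluster.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p_t(x)=(2\pi t)^{-3/2}e^{-\|x\|^2/(2t)}$ be the heat kernel of $\R^3$, and let $\P^{x,y;t}$ be the law of the Brownian bridge that goes from $x$ to $y$ in time $t$. The Brownian loop measure of Lawler and Werner \cite{LW04} is
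\begin{equation}\label{E:loopmeasure}
\lm=\int_{\R^3}\d x\int_0^\infty\frac{\d t}{t}\,p_t(0)\,\P^{x,x;t}.
\end{equation}
For an open set $D\subset\R^3$, write $\lm_D$ for its restriction to the loops contained in $D$. The loop soup $\Lc^\alpha_D$ is the Poisson point process with intensity $\alpha\lm_D$, and $\Lc^\alpha=\Lc^\alpha_{\R^3}$. In this normalisation, the intensity related to the Gaussian free field is $\alpha=1/2$.

\begin{definition}[Clusters]
Consider a collection of loops as a graph in which two loops are adjacent when their ranges intersect. The connected components of this graph are the \emph{clusters} of the collection. A cluster \emph{meets} a set if one of its loops does.
\end{definition}

Jego and Lupu \cite{JL26} proved that these clusters undergo a non-trivial phase transition, and Gao \cite{Gao26} proved that the natural definitions of the critical intensity all agree. A result of Cai and Ding \cite{CD25} implies that this intensity is at least $1/2$. In the other direction, to our knowledge, only its finiteness was known. The purpose of this article is to give an explicit upper bound.

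\smallskip
\noindent\textbf{Main difficulties and contribution.}
On a lattice, the loops of length two already form a Bernoulli percolation, and an upper bound follows at once. In $\R^3$ there is no smallest loop, and two loops that fill the same box need not touch. Whether a new loop attaches to a cluster depends on the capacity of that cluster at every scale, over which one has little control.

We avoid constructing connections. Instead, we show that a Brownian motion cannot travel for a positive time in the complement of a cluster and then hit it. Suppose that it does, and stop the path just before the hitting time. No loop of the soup meets both the stopped path and the cluster. Yet the loops of duration at least $\eps$ that could do so have a total mass of order at least $\log(1/\eps)$ on average, \emph{whatever the shape of the cluster}. Their absence therefore costs a power of $\eps$, while there are only about $1/\eps$ times at which the path can be stopped. For large $\alpha$ the cost is too high. The shape of the cluster disappears from the computation because the arc of a loop that leads from the path to the cluster can be read as the continuation of the path itself.

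\subsection{Main results}\label{SS:main}

We use the four thresholds of \cite{JL26}. Each is the infimum of the intensities $\alpha$ for which the following event has positive probability:
\begin{align*}
\alpha_\btb &: \quad\text{for every $R>1$, some cluster of $\Lc^\alpha$ meets both $B(0,1)$ and $\partial B(0,R)$;}\\
\alpha_c &: \quad\text{$\Lc^\alpha$ has an unbounded cluster;}\\
\alpha_u &: \quad\text{$\Lc^\alpha$ has exactly one unbounded cluster;}\\
\alpha_\tr &: \quad\text{the collection of loops of $\Lc^\alpha$ with diameter at least $1$ has an unbounded cluster.}
\end{align*}
Theorem~1.2 of \cite{JL26} states that $0<\alpha_\btb\le\alpha_c\le\alpha_u\le\alpha_\tr<\infty$. Our main result replaces the last inequality by an explicit one. Set
\begin{equation}\label{E:alphabar}
\ab=\frac{325\,\pi}{16\,(5-4\log2)}=28.64\ldots
\end{equation}

\begin{theorem}[Explicit bound]\label{T:main}
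Let $\alpha>\ab$ and let $D\subset\R^3$ be a nonempty connected open set. Almost surely, $\Lc^\alpha_D$ consists of a single cluster. In particular, $\alpha_\tr\le\ab$.
\end{theorem}

Together with \cite{CD25} and \cite[Theorem~1.7]{Gao26}, neither of which is used in the proof, this gives
\[
\tfrac12\le\alpha_\btb=\alpha_c=\alpha_u=\alpha_\tr<29.
\]

We deduce Theorem~\ref{T:main} from a quantitative statement about finitely many loops. Let $D$ be a bounded open set, $K$ a compact set and $\eps>0$. Keep only the loops of $\Lc^\alpha_D$ whose duration is at least $\eps$, and form the clusters of this finite collection. Let $\Cc_\eps(K)$ be the union of $K$ and of the ranges of all the loops whose cluster meets $K$. It is a compact set. We write $\log_+=\max(\log,0)$.

\begin{theorem}[Hitting time of a cluster]\label{T:hitting}
Let $\alpha>\ab$ and let $U,D$ be bounded open sets with $\overline U\subset D$. There exists $C=C(\alpha,U,D)$ such that the following holds for every compact set $K$, every $x\in U\setminus K$ and every $\eps\in(0,e^{-e}]$. Let $W$ be a Brownian motion started at $x$ and independent of $\Lc^\alpha_D$. Let $\tau$ be its hitting time of $\Cc_\eps(K)$, and let $\theta$ be the minimum of $1$ and its exit time from $U$. Then
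\begin{equation}\label{E:T_hitting}
\E\big[\log_+(\tau/\eps)\,\indic{\tau\le\theta}\big]\le C\log\log(1/\eps).
\end{equation}
\end{theorem}

The constant $\ab$ comes from our last result, which concerns the loop measure alone. Denote by $T(\wp)$ the duration of a loop $\wp$. For compact sets $A$ and $S$, let
\begin{equation}\label{E:def_m}
m_\eps(A,S)=\lm\big(T(\wp)\ge\eps,\ \wp\cap A\ne\varnothing,\ \wp\cap S\ne\varnothing\big).
\end{equation}
For a Brownian motion $W$ and $t\ge\eps$, let
\begin{equation}\label{E:def_Gamma}
\Gamma_t=\int_\eps^t\frac{13}{s+4\|W_t-W_{t-s}\|^2}\,\d s,
\end{equation}
and let $\Gamma_t=0$ for $t<\eps$.

\begin{theorem}[Mass of connecting loops]\label{T:mass}
Let $A\subset\R^3$ be compact and let $\eps>0$. Let $W$ be a Brownian motion started at $x\notin A$, let $\tau$ be its hitting time of $A$, and let $\theta\le1$ be a stopping time. Then
\begin{equation}\label{E:T_mass}
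\ab\;\E_x\big[m_\eps\big(A,W[0,\tau\wedge\theta]\big)\big]\ \ge\ \E_x\big[\Gamma_\tau\,\indic{\tau\le\theta}\big].
\end{equation}
\end{theorem}

No regularity or thickness is required of $A$, and the right hand side depends on $A$ only through the time $\tau$.

\begin{remark}
We do not determine $\alpha_c$, and we have not been able to decide whether $\alpha_c\le1$. There is no reason to expect $\ab$ to be close to the true value. The proof bounds intersection probabilities by a second moment argument, and it ignores the killing on $A$ in that second moment. It also uses only the mean of $m_\eps$, although Lemma~\ref{L:restriction} controls an exponential moment.
\end{remark}

\subsection{Literature review}\label{SS:literature}

\noindent\textbf{The Brownian loop soup in $\R^3$.}
The closest earlier result is the finiteness of $\alpha_\tr$ in \cite[Section~6.3]{JL26}. It is obtained by comparison with a one-dependent percolation whose parameter tends to one as $\alpha\to\infty$, followed by an application of \cite{LSS97}. The same article proves that a one-arm exponent exists and identifies $\alpha_\tr$ with the threshold for uniqueness in every domain. Cai and Ding \cite{CD25} show that the one-arm exponent at $\alpha=1/2$ exceeds $1/2$, and they raise the question of the value of the critical intensity. Gao \cite{Gao26} proves the equality of the four thresholds, which was conjectured in \cite{JL26}, together with up-to-constants one-arm estimates and a formula for the dimension of subcritical clusters. Intersection exponents in the subcritical phase are studied in \cite{GLL26}.

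\medskip
\noindent\textbf{Other loop soups.}
The threshold for the existence of a single cluster is $1$ on the half-line \cite{Lup18} and $1/2$ in a planar disc \cite{SW12}. On the metric graph of $\Z^d$, $d\ge3$, the percolation threshold is $1/2$ \cite{Lup16,CDL24}. These results rest respectively on squared Bessel processes, on conformal loop ensembles and on the Gaussian free field. For the random walk loop soup on $\Z^d$ and its comparison with Bernoulli percolation, see \cite{LJL13,CS16}.

\medskip
\noindent\textbf{Origin of the ingredients.}
The competition between the cost of an uncovered point and the number of its possible positions is familiar from random coverings of the line \cite{She72}. Lemma~\ref{L:restriction} is a form of the restriction property of loop soups, which is used extensively in the plane \cite{LSW03,LW04,WW13}. Second moment bounds on intersection probabilities are classical; see for instance \cite{FS89,BPP95}. Excluding exceptional times by a union bound and an Ornstein--Uhlenbeck eigenvalue, which is the role of Lemma~\ref{L:exp}, goes back to the study of slow points \cite{Dav83,GP83}. The passage from instantaneous hitting to uniqueness in Section~\ref{S:uniqueness} is adapted from \cite[Section~6.2]{JL26}.

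\medskip
\noindent\textbf{Organisation.}
Section~\ref{S:prelim} collects standard facts. Part~\ref{PartA} deals with one Brownian path and the loop measure: it proves Theorem~\ref{T:mass} and two estimates on $\Gamma$. Part~\ref{PartB} applies these results to the loop soup and proves Theorems~\ref{T:hitting} and~\ref{T:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}

\begin{itemize}
\item $B(x,r)$ is the closed ball with centre $x$ and radius $r$.
\item $G(x)=\int_0^\infty p_t(x)\,\d t=1/(2\pi\|x\|)$ is the Green's function. The \emph{energy} of a measure $\sigma$ is $\iint G(y-x)\,\sigma(\d x)\sigma(\d y)$.
\item Under $\P_x$, the process $W$ is a Brownian motion started at $x$. We write $W[0,t]$ for its range up to time $t$. For a closed set $A$, we let $\tau_A=\inf\{t\ge0:W_t\in A\}$.
\item In set-theoretic expressions, a loop is identified with its range.
\item $C$ denotes a finite constant whose value may change from line to line.
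\end{itemize}

\subsection{Classical facts}\label{SS:classical}

\noindent\textbf{Bridges that hit a set.}
Let $A$ be compact and $\Omega=\R^3\setminus A$. Define
\begin{equation}\label{E:def_q}
q_t(x,y)=p_t(y-x)\,\P^{x,y;t}(\text{the bridge meets }A).
\end{equation}
This kernel is symmetric. On $\Omega\times\Omega$ it is the difference between the free and the killed heat kernels. It is therefore continuous there for each $t>0$, and it satisfies Hunt's formula (see \cite[Chapter~2]{CZ95}):
\begin{equation}\label{E:Hunt}
q_t(x,y)=\E_x\big[p_{t-\tau_A}(y-W_{\tau_A})\,\indic{\tau_A<t}\big],\qquad x,y\in\Omega.
\end{equation}

\noindent\textbf{Non-polar sets.}
A compact set that carries a nonzero measure of finite energy is non-polar \cite[Chapter~8]{MP10}. Applied to the occupation measure, this shows that $\lm$-almost every loop is non-polar. Almost every loop also has zero Lebesgue measure. If $K$ is a non-polar compact subset of a connected open set $U$, then
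\begin{equation}\label{E:nonpolar}
\P_x(\tau_K\le1\wedge\tau_{U^c})>0\qquad\text{for all }x\in U.
\end{equation}
Indeed, $K$ has a regular point, so $\P_y(\tau_K\le\frac12\wedge\tau_{U^c})>0$ for a set of $y\in U$ of positive Lebesgue measure, and the heat kernel of $U$ at time $1/2$ is positive.

\medskip
\noindent\textbf{Modulus of continuity.}
For $\eta\in(0,1/2]$, let $\omega(\eta)$ be the supremum of $\|W_t-W_s\|$ over $s,t\in[0,1]$ with $|t-s|\le\eta$. Gaussian tails and a union bound over $\lceil1/\eta\rceil$ intervals give
\begin{equation}\label{E:modulus}
\E[\omega(\eta)^3]\le C\big(\eta\log(1/\eta)\big)^{3/2}.
\end{equation}

\noindent\textbf{Rerooting.}
For each $t$, the measure $\int\d x\,\P^{x,x;t}$ is invariant under cyclic shifts of time. Hence, if $F\ge0$ is a measurable function of a loop that does not depend on its root and $f:\R^3\to[0,\infty)$ is measurable, then
\begin{equation}\label{E:reroot}
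\int\lm(\d\wp)\,F(\wp)\int_0^{T(\wp)}f(\wp_s)\,\d s=\int_{\R^3}\d x\,f(x)\int_0^\infty\d t\;p_t(0)\,\E^{x,x;t}[F].
\end{equation}

We will also use two rough bounds on the loop measure.

\begin{lemma}\label{L:rough}
There exists $C$ such that, for all $x\in\R^3$ and $r,\eps>0$,
\begin{equation}\label{E:ball}
\lm\big(T(\wp)\ge\eps,\ \wp\cap B(x,r)\ne\varnothing\big)\le C\Big(\frac{r}{\sqrt\eps}+\frac{r^3}{\eps^{3/2}}\Big).
\end{equation}
Moreover, if $U,D$ are bounded open sets with $\overline U\subset D$, then
\begin{equation}\label{E:def_M}
M(U,D):=\lm\big(\wp\cap\overline U\ne\varnothing,\ \wp\not\subset D\big)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The left hand side of \eqref{E:ball} equals $\int_\eps^\infty t^{-1}p_t(0)V(t,r)\,\d t$, where $V(t,r)$ is the expected volume of the $r$-neighbourhood of a bridge with law $\P^{0,0;t}$. Split $[0,t]$ into $\lceil t/r^2\rceil$ intervals of length at most $r^2$. Writing the bridge as $W_s-(s/t)W_t$, we see that its oscillation on each interval has third moment at most $Cr^3$. Thus $V(t,r)\le C(rt+r^3)$, and \eqref{E:ball} follows.

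For \eqref{E:def_M}, cover $\overline U$ by finitely many balls $B(x_i,r)$ with $B(x_i,2r)\subset D$. A loop counted in $M(U,D)$ meets both $\partial B(x_i,r)$ and $\partial B(x_i,2r)$ for some $i$. The loops that meet two distinct concentric spheres have finite mass \cite[Lemma~5.1]{JL26}.
\end{proof}

\part{Brownian paths and the loop measure}\label{PartA}

\section{Mass of connecting loops: Proof of Theorem~\ref{T:mass}}\label{S:mass}

Throughout this section we fix $\eps>0$ and a compact set $A$. We write $\Omega=\R^3\setminus A$ and $\tau=\tau_A$, and we let $q$ be the kernel \eqref{E:def_q}. A loop of duration $t$ will receive the weight
\begin{equation}\label{E:def_g}
g(t)=\frac25\sqrt{\frac{2\pi}{t}}\;\indic{t\ge\eps}.
\end{equation}
The power of $t$ is dictated by scaling, and the factor $2/5$ is chosen to make the final constant small. Define
\begin{equation}\label{E:def_hk}
h(x)=\int_0^\infty g(t)\,q_t(x,x)\,\d t,
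\qquad
k(x,y)=\int_0^\infty\!\!\int_0^\infty g(a+b)^2\,q_a(x,y)\,p_b(y-x)\,\d a\,\d b .
\end{equation}
The function $h$ is bounded and the kernel $k$ is symmetric. The proof rests on two lemmas. The first is a second moment bound.

\begin{lemma}\label{L:second_moment}
Let $S$ be compact and let $\sigma$ be a finite measure of finite energy carried by $S\cap\Omega$. Then
\begin{equation}\label{E:L_second_moment}
m_\eps(A,S)\ge2\int h(x)\,\sigma(\d x)-2\iint k(x,y)\,\sigma(\d x)\,\sigma(\d y).
\end{equation}
\end{lemma}

The second is a Gaussian computation in which $A$ plays no role. For $s,t>0$ and $z\in\R^3$, let
\begin{align}
J_s(z)&=\int_0^s\d b\int_{\R^3}\d y\;G(y)\,p_b(y)\,p_{s-b}(z-y),\label{E:def_J}\\
\Psi(t,z)&=\int_0^\infty\Big(2g(t+s)\,p_s(z)-4g(t+s)^2J_s(z)\Big)\d s.\label{E:def_Psi}
\end{align}

\begin{lemma}\label{L:kernel}
The integrand in \eqref{E:def_Psi} is nonnegative. Moreover, for all $t\ge\eps$ and $z\ne0$,
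\begin{equation}\label{E:L_kernel}
\ab\,\Psi(t,z)\ge\frac{13}{t+4\|z\|^2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:mass}, assuming Lemmas~\ref{L:second_moment} and~\ref{L:kernel}]
Let $\zeta=\tau\wedge\theta$ and $S=W[0,\zeta]$. The occupation measure $\sigma=\int_0^\zeta\delta_{W_t}\,\d t$ is carried by $S\cap\Omega$. Its energy is almost surely finite, because $\zeta\le1$ and $\E[G(W_{t'}-W_t)]=C|t'-t|^{-1/2}$. By the symmetry of $k$ and the Markov property at the earlier of the two times,
\begin{align*}
\E_x\Big[\iint k\,\d\sigma\,\d\sigma\Big]
&=2\,\E_x\Big[\int_0^\zeta\d t\int_t^\zeta\d t'\,k(W_t,W_{t'})\Big]
\le2\,\E_x\Big[\int_0^\zeta\ell(W_t)\,\d t\Big],
\end{align*}
where
\[
\ell(w)=\int_\Omega G(y-w)\,k(w,y)\,\d y.
\]

We now express $h$ and $\ell$ in terms of the hitting time and the hitting point of $A$. Let $w\in\Omega$. Hunt's formula \eqref{E:Hunt} gives
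\begin{equation}\label{E:pf_h}
h(w)=\E_w\Big[\indic{\tau<\infty}\int_0^\infty g(\tau+s)\,p_s(W_\tau-w)\,\d s\Big].
\end{equation}
For $\ell$, insert \eqref{E:Hunt} in the definition of $k$, extend the integral over $y$ to $\R^3$, and replace the variable $a$ by $s=a-\tau+b$. This gives
\begin{equation}\label{E:pf_ell}
\ell(w)\le\E_w\Big[\indic{\tau<\infty}\int_0^\infty g(\tau+s)^2\,J_s(W_\tau-w)\,\d s\Big].
\end{equation}
By the first assertion of Lemma~\ref{L:kernel}, the right hand side of \eqref{E:pf_ell} is at most $h(w)/2$. All these quantities are thus bounded, and we may subtract them:
\[
2h(w)-4\ell(w)\ge\E_w\big[\indic{\tau<\infty}\,\Psi(\tau,W_\tau-w)\big].
\]
Combining this with Lemma~\ref{L:second_moment} and using the Markov property once more, we obtain
\begin{align*}
\E_x[m_\eps(A,S)]
&\ge\E_x\Big[\int_0^\zeta\big(2h(W_t)-4\ell(W_t)\big)\d t\Big]\\
&\ge\E_x\Big[\indic{\tau<\infty}\int_0^\zeta\Psi(\tau-t,W_\tau-W_t)\,\d t\Big].
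\end{align*}
Since $\Psi\ge0$, we may restrict the last expectation to the event $\{\tau\le\theta\}$ and the integral to $t\le\tau-\eps$. For such $t$ we have $W_t\neq W_\tau$, and \eqref{E:L_kernel} shows that the remaining integral is at least $\Gamma_\tau/\ab$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:second_moment}}

We first record the regularity of $h$ and $k$. Since $q_t(x,y)\le p_t(y-x)$, dominated convergence shows that $h$ is continuous on $\Omega$ and that $k$ is continuous on $\Omega\times\Omega$ off the diagonal. If $a+b\ge\eps$, then $a\ge\eps/2$ or $b\ge\eps/2$. Hence, for all $x,y\in\R^3$,
\begin{equation}\label{E:k_bound}
k(x,y)\le2g(\eps)^2\Big(\int_{\eps/2}^\infty p_a(0)\,\d a\Big)G(y-x)=:C_\eps\,G(y-x).
\end{equation}

Let $\delta>0$. Let $\varphi_\delta$ be the uniform probability density on $B(0,\delta)$, and set $f_\delta=\sigma*\varphi_\delta$. For a loop $\wp$, define
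\[
I(\wp)=\indic{\wp\cap A\ne\varnothing}\;g(T(\wp))\int_0^{T(\wp)}f_\delta(\wp_s)\,\d s .
\]
If $I(\wp)>0$, then $T(\wp)\ge\eps$ and $\wp$ meets both $A$ and $S_\delta=S+B(0,\delta)$. Since $2I-I^2\le\indic{I>0}$,
\begin{equation}\label{E:pf_Bonferroni}
m_\eps(A,S_\delta)\ge2\int I\,\d\lm-\int I^2\,\d\lm .
\end{equation}
By \eqref{E:reroot}, $\int I\,\d\lm=\int f_\delta(x)h(x)\,\d x$, which is finite.

For the second moment, apply \eqref{E:reroot} to one of the two time integrals, and cut the bridge at the time given by the other. The loop becomes the concatenation of two independent bridges, from $x$ to $y$ in time $a$ and from $y$ to $x$ in time $b$. If the loop meets $A$, then one of these bridges does. Therefore
\begin{align*}
\int I^2\,\d\lm
&\le\iint\d x\,\d y\,f_\delta(x)f_\delta(y)\iint\d a\,\d b\;g(a+b)^2\big(q_a(x,y)\,p_b(x-y)+p_a(y-x)\,q_b(y,x)\big)\\
&=2\iint f_\delta(x)f_\delta(y)\,k(x,y)\,\d x\,\d y .
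\end{align*}

It remains to let $\delta\to0$ in \eqref{E:pf_Bonferroni}. The left hand side is finite by \eqref{E:ball}, and it decreases to $m_\eps(A,S)$ because loops are compact. Next, $\int f_\delta h=\int(\varphi_\delta*h)\,\d\sigma$ converges to $\int h\,\d\sigma$, because $h$ is bounded and continuous at $\sigma$-almost every point. Finally,
\[
\iint f_\delta(x)f_\delta(y)\,k(x,y)\,\d x\,\d y=\iint k_\delta\,\d\sigma\,\d\sigma,
\]
where $k_\delta(x,y)$ is the average of $k$ over $B(x,\delta)\times B(y,\delta)$. The diagonal is $\sigma\otimes\sigma$-null since $\sigma$ has finite energy, so $k_\delta\to k$ almost everywhere. By \eqref{E:k_bound} and the superharmonicity of $G$, we have $k_\delta(x,y)\le C_\eps G(y-x)$. Dominated convergence now yields \eqref{E:L_second_moment}. \qed

\subsection{Proof of Lemma~\ref{L:kernel}}

\noindent\textbf{Nonnegativity.}
The ratio $J_s(z)/p_s(z)$ is the expectation of $\int_0^sG(X_b)\,\d b$, where $X$ has law $\P^{0,z;s}$. The variable $X_b$ is Gaussian with mean $bz/s$ and with variance $v_b=b(s-b)/s$ in each coordinate. Thus
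\[
\E[G(X_b)]=\int_{v_b}^\infty p_a(bz/s)\,\d a\le\int_{v_b}^\infty p_a(0)\,\d a=2(2\pi)^{-3/2}v_b^{-1/2}.
\]
Since $\int_0^sv_b^{-1/2}\,\d b=\pi\sqrt s$, we get $J_s(z)\le p_s(z)\sqrt{s/(2\pi)}$. By \eqref{E:def_g},
\[
4g(t+s)^2J_s(z)\le\tfrac85\,g(t+s)\,p_s(z),
\]
which proves the first assertion.

\medskip
\noindent\textbf{A formula for $\Psi$.}
Let $t\ge\eps$ and $z\ne0$, so that the indicator in $g(t+s)$ equals one and both terms of \eqref{E:def_Psi} are integrable. We use the identity $p_ap_b=(2\pi(a+b))^{-3/2}p_{ab/(a+b)}$. Integrating it over $a$ with the change of variable $w=b^2/(a+b)$ gives
\[
G(y)\,p_b(y)=\frac{(2\pi)^{-3/2}}{b}\int_0^b\frac{p_{b-w}(y)}{\sqrt w}\,\d w .
\]
Convolving with $p_{s-b}$ and integrating over $b\in(0,s)$, we find
\[
J_s(z)=(2\pi)^{-3/2}\int_0^s\frac{\log(s/w)}{\sqrt w}\;p_{s-w}(z)\,\d w .
\]
With $r=s-w$ and $w=u^2$, it follows that
\begin{align*}
\int_0^\infty\frac{J_s(z)}{t+s}\,\d s
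&=(2\pi)^{-3/2}\int_0^\infty\d r\;p_r(z)\int_0^\infty\frac{2\log(1+r/u^2)}{t+r+u^2}\,\d u\\
&=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{p_r(z)}{\sqrt{t+r}}\,\log\Big(1+\sqrt{\frac r{t+r}}\Big)\d r .
\end{align*}
The last step uses the formula
\[
\int_0^\infty\frac{\log(1+a^2/u^2)}{b^2+u^2}\,\d u=\frac\pi b\log\Big(1+\frac ab\Big),\qquad a\ge0,\ b>0,
\]
whose two sides vanish at $a=0$ and have derivative $\pi/(b(a+b))$ in $a$. Substituting in \eqref{E:def_Psi}, we obtain
\[
\Psi(t,z)=\sqrt{2\pi}\int_0^\infty\frac{p_r(z)}{\sqrt{t+r}}\;\phi\Big(\sqrt{\frac r{t+r}}\Big)\d r,
\qquad\text{where}\quad
\phi(y)=\frac{16}{25}\Big(\frac54-\log(1+y)\Big).
\]
The change of variable $v=t/r$ turns this into a Laplace transform:
\begin{equation}\label{E:Psi_Laplace}
\Psi(t,z)=\frac1{2\pi t}\int_0^\infty y\,\phi(y)\,e^{-v\|z\|^2/(2t)}\,\d v,\qquad y=(1+v)^{-1/2}.
\end{equation}

\noindent\textbf{The lower bound.}
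The function $\phi$ is positive on $[0,1]$. Since $\d y/\d v=-y^3/2$,
\[
-\frac{\d}{\d v}\log\big(y\,\phi(y)\big)=\frac{y^2}2\bigg(1-\frac{y}{(1+y)\big(\frac54-\log(1+y)\big)}\bigg).
\]
The maximum of $w(\frac54-\log w)$ over $w>0$ is $e^{1/4}$. The right hand side is therefore at most
\[
\frac{y^2}2\big(1-e^{-1/4}y\big)\le\frac{2\sqrt e}{27}<\frac18 ,
\]
where we maximised over $y>0$ and then used $\sqrt e<27/16$. Hence $y\,\phi(y)\ge\phi(1)\,e^{-v/8}$ for all $v\ge0$, and \eqref{E:Psi_Laplace} gives
\[
\Psi(t,z)\ge\frac{4\phi(1)}{\pi}\,\frac1{t+4\|z\|^2}.
\]
Since $\phi(1)=\frac4{25}(5-4\log2)$, we have $4\phi(1)/\pi=13/\ab$ by \eqref{E:alphabar}. This proves \eqref{E:L_kernel}. \qed

\section{Two estimates on the functional \texorpdfstring{$\Gamma$}{Gamma}}\label{S:Gamma}

The first estimate bounds the negative exponential moments of $\Gamma_t$ at a deterministic time. The constant $13$ in \eqref{E:def_Gamma} is chosen so that the exponent $\beta$ below exceeds $1$ as soon as $\kappa$ does.

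\begin{lemma}\label{L:exp}
Let $\kappa>1$ and let $\beta>1$ be the solution of $\beta(8\beta+5)=13\kappa$. There exists $C=C(\kappa)$ such that, for all $\eps>0$ and $t\ge0$,
\begin{equation}\label{E:L_exp}
\E\big[e^{-\kappa\Gamma_t}\big]\le C\Big(\frac{\eps}{t\vee\eps}\Big)^{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $t>\eps$. The process $X_s=W_t-W_{t-s}$, $s\in[0,t]$, is a standard Brownian motion. Let $F(s,z)=s+4\|z\|^2$. Then $(\partial_s+\frac12\Delta)F=13$ and $\|\nabla F\|^2=64\|z\|^2\le16F$, so
\[
\Big(\partial_s+\frac12\Delta\Big)F^\beta\le\big(13\beta+8\beta(\beta-1)\big)F^{\beta-1}=\frac{13\kappa}{F}\,F^\beta .
\]
By It\^o's formula, the process
\[
F(s,X_s)^\beta\exp\Big(-\kappa\int_\eps^s\frac{13}{F(r,X_r)}\,\d r\Big),\qquad s\in[\eps,t],
\]
is a nonnegative local supermartingale, hence a supermartingale. Its value at $s=t$ is at least $t^\beta e^{-\kappa\Gamma_t}$. By scaling, its expectation at $s=\eps$ is a constant multiple of $\eps^\beta$.
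\end{proof}

The second estimate will allow us to replace a hitting time by a nearby point of a grid.

\begin{lemma}\label{L:continuity}
Let $\eta\in(0,1/2]$ and $0\le t'\le t\le1$ with $t-t'\le\eta$. Then
\[
\Gamma_{t'}\le\Gamma_t+52\,\frac{2\omega(\eta)+\sqrt\eta}{\sqrt\eps}.
\]
\end{lemma}

\begin{proof}
We may assume that $t'\ge\eps$. Let $N_t(r)=(t-r+4\|W_t-W_r\|^2)^{1/2}$, so that $\Gamma_t=13\int_0^{t-\eps}N_t(r)^{-2}\,\d r$, and let $d=2\omega(\eta)+\sqrt\eta$. For $r\le t'-\eps$, the triangle inequality in $\R^4$ gives $N_t(r)\le N_{t'}(r)+d$. Hence
\[
N_{t'}(r)^{-2}-N_t(r)^{-2}\le2d\,N_{t'}(r)^{-3}\le2d\,(t'-r)^{-3/2}.
\]
The integral of the right hand side over $r\in[0,t'-\eps]$ is at most $4d/\sqrt\eps$.
\end{proof}

\part{Brownian loop soup clusters}\label{PartB}

\section{Hitting time of a cluster: Proof of Theorem~\ref{T:hitting}}\label{S:hitting}

The loop soup enters the proof only through the following identity. It quantifies the cost for a cluster to avoid a given set.

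\begin{lemma}[Restriction identity]\label{L:restriction}
Let $\Lc$ be a Poisson point process of loops with finite intensity measure $\nu$, and let $K$ and $S$ be compact sets. Let $\Cc$ be the union of $K$ and of all the loops whose cluster meets $K$. Then
\begin{equation}\label{E:L_restriction}
\E\Big[\indic{\Cc\cap S=\varnothing}\exp\big(\nu(\wp\cap\Cc\ne\varnothing,\ \wp\cap S\ne\varnothing)\big)\Big]=\indic{K\cap S=\varnothing}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish if $K$ meets $S$, so assume that it does not. Define $\Cc'$ in the same way as $\Cc$, using only the loops of $\Lc$ that avoid $S$. Then $\Cc'\subset\Cc$ and $\Cc'\cap S=\varnothing$. Let $E$ be the event that no loop of $\Lc$ meets both $S$ and $\Cc'$. On $E$, an induction along any chain of loops that starts from $K$ shows that the whole chain avoids $S$, so $\Cc=\Cc'$. On $E^c$, the set $\Cc$ contains a loop that meets $S$. The left hand side of \eqref{E:L_restriction} is therefore equal to $\E[\mathbf 1_E\,e^{\lambda}]$, where $\lambda=\nu(\wp\cap\Cc'\ne\varnothing,\ \wp\cap S\ne\varnothing)$. The loops that meet $S$ are independent of $\Cc'$, so $\P(E\,|\,\Cc')=e^{-\lambda}$.
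\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hitting}]
In this proof, constants depend only on $\alpha$, $U$ and $D$. Let $\kappa=\alpha/\ab>1$ and let $\beta>1$ be given by Lemma~\ref{L:exp}. Write $\Cc=\Cc_\eps(K)$ and
\[
m_t=m_\eps\big(\Cc,W[0,t]\big),\qquad t\in[0,1].
\]
By \eqref{E:ball}, the loops of $\Lc_D^\alpha$ with duration at least $\eps$ have finite intensity, and almost surely none of them visits $x$. Thus $x\notin\Cc$ and $\tau>0$ almost surely. The same bound shows that $m_1$ is integrable. Moreover $\Gamma_t\le13\log(1/\eps)$ for $t\le1$, so all the expectations below are finite.

\medskip
\noindent\textbf{Step 1: two consequences of the previous results.}
If $t\le\theta$, then $W[0,t]\subset\overline U$. The loops counted in $m_t$ that are not contained in $D$ then have mass at most $M=M(U,D)$; see \eqref{E:def_M}. We apply Lemma~\ref{L:restriction} conditionally on $W$, with $S=W[0,t]$. For every time $t$ that is a function of $W$ alone, we get
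\begin{equation}\label{E:pf_exp}
\E\big[\indic{t<\tau}\,e^{\alpha m_t}\,\big|\,W\big]\le e^{\alpha M}\qquad\text{on the event }\{t\le\theta\}.
\end{equation}
Taking $t=\theta$ and using $u\le e^u$, we find $\E[\alpha m_\theta\indic{\theta<\tau}]\le e^{\alpha M}$. On the other hand, Theorem~\ref{T:mass}, applied conditionally on $\Cc$, gives $\E[\alpha m_{\tau\wedge\theta}]\ge\kappa\,\E[\Gamma_\tau\indic{\tau\le\theta}]$. Subtracting the two inequalities,
\begin{equation}\label{E:pf_lower}
\E\big[(\alpha m_\tau-\kappa\Gamma_\tau)\,\indic{\tau\le\theta}\big]\ge-e^{\alpha M}.
\end{equation}

\noindent\textbf{Step 2: a sum over deterministic times.}
Let $\eta=\eps/\log(1/\eps)$ and $\mathbb T=\eta\Z\cap[0,1)$. Define
\[
Z=\sum_{t\in\mathbb T}\indic{t<\tau\wedge\theta}\;e^{\alpha m_t-\kappa\Gamma_t}\Big(\frac{t\vee\eps}{\eps}\Big)^{\beta-1}.
\]
Both $\theta$ and $\Gamma_t$ are functions of $W$ alone. We can thus use \eqref{E:pf_exp} first and Lemma~\ref{L:exp} next, which gives
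\begin{equation}\label{E:pf_Z}
\E[Z]\le C\sum_{t\in\mathbb T}\frac{\eps}{t\vee\eps}
\le C\Big(1+\frac1\eta\int_0^1\frac{\eps}{t\vee\eps}\,\d t\Big)\le C\log^2(1/\eps).
\end{equation}

\noindent\textbf{Step 3: the term just before the hitting time.}
We work on the event $\{\tau\le\theta\}$. Let $t'$ be the largest element of $\mathbb T$ that is strictly smaller than $\tau$. Then $t'<\tau\wedge\theta$ and $\tau-t'\le\eta\le\eps$. Keeping only this term of $Z$, we have
\[
\log Z\ge\alpha m_{t'}-\kappa\Gamma_{t'}+(\beta-1)\log_+(t'/\eps).
\]
We replace $t'$ by $\tau$ in each of the three terms. Let $R=1+(\omega(\eta)/\sqrt\eps)^3$.
\begin{itemize}
\item A loop that is counted in $m_\tau$ but not in $m_{t'}$ meets $B(W_\tau,\omega(\eta))$. By \eqref{E:ball}, $m_{t'}\ge m_\tau-CR$.
\item By Lemma~\ref{L:continuity}, $\Gamma_{t'}\le\Gamma_\tau+CR$.
\item Since $\tau\vee\eps\le2(t'\vee\eps)$, we have $\log_+(t'/\eps)\ge\log_+(\tau/\eps)-\log2$.
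\end{itemize}
Altogether, almost surely,
\[
\big(\alpha m_\tau-\kappa\Gamma_\tau+(\beta-1)\log_+(\tau/\eps)\big)\,\indic{\tau\le\theta}\le\log(1+Z)+CR .
\]
We now take expectations. Since $\eta\log(1/\eta)\le2\eps$, the bound \eqref{E:modulus} gives $\E[R]\le C$. By Jensen's inequality and \eqref{E:pf_Z}, $\E[\log(1+Z)]\le2\log\log(1/\eps)+C$. Using \eqref{E:pf_lower} on the left hand side, we conclude that
\[
(\beta-1)\,\E\big[\log_+(\tau/\eps)\,\indic{\tau\le\theta}\big]\le2\log\log(1/\eps)+C .
\]
This proves \eqref{E:T_hitting}, because $\beta>1$ and $\log\log(1/\eps)\ge1$.
\end{proof}

\section{Uniqueness of the cluster: Proof of Theorem~\ref{T:main}}\label{S:uniqueness}

Fix $\alpha>\ab$ and a nonempty connected open set $D$, not necessarily bounded. For a compact set $K\subset D$, let $\Cc(K)$ be the union of $K$ and of all the loops of $\Lc^\alpha_D$ whose cluster meets $K$.

\begin{lemma}[Instantaneous hitting]\label{L:instant}
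Let $K\subset D$ be compact and non-polar, and let $x\in D\setminus K$. Let $W$ be a Brownian motion started at $x$ and independent of $\Lc^\alpha_D$. Almost surely, $W[0,t]$ meets $\Cc(K)$ for every $t>0$.
\end{lemma}

\begin{proof}
Choose a bounded connected open set $U$ and a bounded open set $D'$ such that
\[
K\cup\{x\}\subset U\subset\overline U\subset D'\subset D .
\]
Build the sets $\Cc_\eps(K)$ from the loops of $\Lc^\alpha_D$ that are contained in $D'$. These sets are included in $\Cc(K)$ and increase as $\eps$ decreases. Their hitting times $\tau^\eps$ by $W$ therefore decrease to a limit $\tau^0$, and it is enough to show that $\tau^0=0$ almost surely.

Let $\theta=1\wedge\tau_{U^c}$. We have $\tau^0\le\tau^\eps\le\tau_K$. For fixed $t>0$ and small $\eps$, Theorem~\ref{T:hitting} and Markov's inequality give
\[
\P(\tau^0>t,\ \tau_K\le\theta)\le\P(t<\tau^\eps\le\theta)\le C\,\frac{\log\log(1/\eps)}{\log(t/\eps)} .
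\]
Letting $\eps\to0$ and then $t\to0$, we obtain
\begin{equation}\label{E:pf_instant}
\P(\tau^0>0,\ \tau_K\le\theta)=0 .
\end{equation}
Now condition on the loop soup. By Blumenthal's law, the event $\{\tau^0>0\}$ has conditional probability $0$ or $1$. The event $\{\tau_K\le\theta\}$ is independent of the soup. The left hand side of \eqref{E:pf_instant} is thus equal to $\P(\tau^0>0)\,\P(\tau_K\le\theta)$. The second factor is positive by \eqref{E:nonpolar}, so the first one vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By the Mecke equation \cite[Theorem~4.4]{LP18}, the expected number of ordered pairs of loops of $\Lc^\alpha_D$ that lie in different clusters is
\begin{equation}\label{E:Mecke}
\alpha^2\iint\lm_D(\d\wp)\,\lm_D(\d\wp')\;
\P\big(\wp\text{ and }\wp'\text{ lie in different clusters of }\Lc^\alpha_D\cup\{\wp,\wp'\}\big).
\end{equation}
Fix a loop $\wp\subset D$ whose range $K$ is non-polar and has zero Lebesgue measure; almost every loop is of this kind. Let $x\in D\setminus K$ and $t>0$. The first half of a bridge with law $\P^{x,x;t}$ is absolutely continuous with respect to Brownian motion. By Lemma~\ref{L:instant}, such a bridge, sampled independently of the soup, almost surely meets $\Cc(K)$. Integrating over $x$ and $t$ as in \eqref{E:loopmeasure}, we see that $\lm_D$-almost every loop $\wp'$ almost surely meets $\Cc(K)$. In that case $\wp$ and $\wp'$ lie in the same cluster of $\Lc^\alpha_D\cup\{\wp,\wp'\}$. Hence \eqref{E:Mecke} vanishes. Since $\Lc^\alpha_D$ is almost surely nonempty, it has exactly one cluster.

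Finally, \cite[Theorem~1.5]{JL26} states that $\alpha_\tr$ is the infimum of the intensities $\alpha$ such that, for every connected open set $D\subset\R^3$, the soup $\Lc_D^\alpha$ almost surely has a unique cluster. Therefore $\alpha_\tr\le\ab$.
\end{proof}

\end{document}
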